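\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\D{\overline{\Delta}}
\def\bb{\overline{\beta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[Optimal corrections on Fano threefolds]{Optimal Corrections to the Bayer--Macr\`i--Toda Inequality on Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every Fano threefold, the optimal constant in the corrected Bogomolov type inequality of Bernardara, Macr\`i, Schmidt, and Zhao. We also show that the correction cannot always be chosen of degree zero, and we find all possible corrections on the blow-up of $\P^3$ in a point.
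\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BMSZ17}, Bernardara, Macr\`i, Schmidt, and Zhao bounded the third Chern character of tilt stable objects on any Fano threefold. Their bound contains a correction term, and they asked for its optimal value. This paper addresses that question.

Let $X$ be a smooth complex Fano threefold, $H=-K_X$, and $d=H^3$. For $\alpha>0$ and $\beta\in\R$, tilt stability is defined on the tilted category $\Coh^\beta(X)$ by the slope
\[
\nu_{\alpha,\beta}=\frac{H\cdot\ch_2^\beta-\frac{\alpha^2}{2}H^3\cdot\ch_0}{H^2\cdot\ch_1^\beta},\qquad \ch^\beta=e^{-\beta H}\ch .
\]
We call a real numerical $1$-cycle $\Gamma$ \emph{admissible} if $\Gamma\cdot H\geq0$ and
\[
\ch_3^\beta(E)-\Gamma\cdot\ch_1^\beta(E)-\frac{\alpha^2}{6}H^2\cdot\ch_1^\beta(E)\leq0
\]
for all $(\alpha,\beta)$ and all $\nu_{\alpha,\beta}$-stable $E$ with $\nu_{\alpha,\beta}(E)=0$. Rescaling $H$ does not affect this notion.

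The conjecture of \cite{BMT14} predicted that $0$ is admissible. This is true in Picard rank one \cite{Li19} and false on the blow-up of $\P^3$ in a point \cite{Sch17}. By \cite[Theorem 1.1]{BMSZ17}, admissible cycles always exist. The ones constructed there have the form
\[
\Gamma_C=C\,H^2-\td_2(X),\qquad \Gamma_C\cdot H=d\left(C-\tfrac1{12}-\tfrac2d\right).
\]
Our main theorem gives the exact range of $C$. For a line bundle $L$ put
\[
a=H^2\cdot L,\qquad R=\sqrt{a^2-d\,H\cdot L^2},\qquad \beta=\frac{a-R}{d}.
\]
Let $\LL$ be the set of $L$ with $0<R^2<\frac{3d}2$ and $R\leq a<d-R$. It is finite by the Hodge Index Theorem. For $L\in\LL$ let
\[
C(L)=\frac{\beta(1-\beta)}2+\frac{(1-2\beta)\bigl(12-d\beta(1-\beta)\bigr)}{12R}.
\]

\begin{thm}\label{thm:main}
Let $X$ be any smooth Fano threefold. Then $\Gamma_C$ is admissible if and only if
\[
C\geq C_X:=\max\left(\left\{\tfrac1{12}+\tfrac2d\right\}\cup\{C(L):L\in\LL\}\right).
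\]
\end{thm}

In index one and higher Picard rank, the constant in \cite{BMSZ17} is at least $1$, so that $\Gamma\cdot H\geq\frac{11}{12}d-2$. Piyaratne \cite{Piy17} took up the problem of minimizing $C$, and lowered it by means of a better uniform bound for the discriminant. Recently, Li, Liu, Perry, and Zhao \cite{LLPZ26} proved that an explicit large multiple of $H^2$ is admissible on every polarized threefold (see also \cite{OAI26}). Theorem \ref{thm:main} gives a condition that is necessary as well as sufficient. In a number of families it yields $\Gamma\cdot H=0$, and in some it proves the original conjecture (Example \ref{ex:zero}).

The proof uses the Euler characteristic method of \cite{Li19,BMSZ17}. The new ingredient is Theorem \ref{thm:descent}, which compares each object of small discriminant with a line bundle of nearby slope.

Admissible cycles with $\Gamma\cdot H=0$ are the most useful ones, since they have the same applications as the original conjecture. In \cite[Sections 1 and 6]{BMSZ17} this condition is proposed as the natural one, and it is shown to be compatible with the counterexamples known at the time. It cannot always be achieved.

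\begin{thm}\label{thm:positive}
\begin{enumerate}
\item On $\P(\OO_{\P^1\times\P^1}\oplus\OO_{\P^1\times\P^1}(1,1))$ the minimum of $\Gamma\cdot H$ over all admissible cycles is $\frac16$. It is attained only by $\frac1{12}\ch_2(T_X)$.
\item On the blow-up of $\P^3$ in a smooth plane cubic, every admissible cycle satisfies $\Gamma\cdot H\geq\frac7{24}$.
\end{enumerate}
\end{thm}

On the blow-up of $\P^3$ in a point, degree zero is possible, and we can describe all admissible cycles.

\begin{thm}\label{thm:blowup}
Let $X$ be the blow-up of $\P^3$ in a point, with hyperplane class $h$ and exceptional divisor $e$. Then $\Gamma$ is admissible if and only if
\[
\Gamma\cdot H\geq0,\qquad \Gamma\cdot e\geq\frac1{24},\qquad \Gamma\cdot(\sqrt2\,e-h)\leq\frac{1+2\sqrt2}{42}.
\]
In particular, $k(h^2+2e^2)$ is admissible if and only if $\frac1{48}\leq k\leq\frac3{98}+\frac{2\sqrt2}{147}$.
\end{thm}

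This interval appears in \cite[Proposition 6.1]{BMSZ17}, where the inequality is checked for line bundles and for $\OO_e$. In \cite{Piy17} a cycle of degree zero is shown to work when $\alpha$ lies above a positive function of $\beta$.

We do not classify the Fano threefolds that carry an admissible cycle of degree zero. Theorem \ref{thm:main} alone cannot do so: on $\P^1\times\P^2$ the cycle $0$ is admissible by \cite[Theorem 1.2]{BMSZ17}, while $\Gamma_{C_X}\cdot H>0$.

\subsection*{Notation}
Line bundles are identified with divisor classes and written additively.
\begin{center}
\begin{tabular}{rl}
$(A,B)$ & $H\cdot A\cdot B$, for real divisor classes $A,B$\\
$A^\perp$, $|A^\perp|^2$ & $A-\frac{(A,H)}{d}H$, \ $-(A^\perp,A^\perp)$\\
$\mu$ & $H^2\cdot\ch_1/(d\ch_0)$\\
$\Delta$ & $\ch_1^2-2\ch_0\ch_2$\\
$\D$ & $(H^2\cdot\ch_1)^2-2d\ch_0\,H\cdot\ch_2=d\,\bigl(H\cdot\Delta+|\ch_1^\perp|^2\bigr)$\\
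$v$ & $(d\ch_0,\,H^2\cdot\ch_1,\,H\cdot\ch_2)$
\end{tabular}
\end{center}
The form $(\ ,\ )$ is negative definite on the orthogonal complement of $H$. It is even on $\Pic(X)$, because $\chi(A)+\chi(-A)=2+\frac12(A,A)$. In particular, $d$ is even.

\section{Background on tilt stability}\label{sec:tilt}

If $\ch_0(E)\neq0$ and $\D(E)\geq0$, we set
\[
u(E)=\frac{\sqrt{\D(E)}}{d\,|\ch_0(E)|},\qquad \beta_\pm(E)=\mu(E)\pm u(E),\qquad I(E)=[\beta_-(E),\beta_+(E)].
\]
Thus $\LL$ consists of the line bundles with $0<du^2<\frac32$ and $I(L)\subset[0,1)$. Let $\bb(E)$ be $\beta_-(E)$, $\beta_+(E)$, or $H\cdot\ch_2(E)/H^2\cdot\ch_1(E)$, according as the rank is positive, negative, or zero. For a tilt semistable $E$ of finite slope we have $H\cdot\ch_2^{\bb}(E)=0$ and $H^2\cdot\ch_1^{\bb}(E)=\sqrt{\D(E)}$. The \emph{region} of $E$ is the set of $(\alpha,\beta)$ with $H^2\cdot\ch_1^\beta(E)>0$.

\begin{thm}[{\cite{BMT14,BMS16}; see \cite[Section 2]{BMSZ17}}]\label{thm:basics}
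Let $E$ be $\nu_{\alpha,\beta}$-semistable of finite slope.
\begin{enumerate}
\item $\D(E)$ is a non-negative integer, and $E$ has a Jordan--H\"older filtration.
\item The region of $E$ is swept out by nested semicircles, the numerical walls, which shrink to $(0,\bb(E))$. Their top points form the curve $\nu_{\alpha,\beta}(E)=0$. Stability of $E$ is open and semistability is closed in the region, and both are constant along each numerical wall.
\item If $E$ is semistable for $\alpha\gg0$, then either $E$ is a torsion sheaf, or $E$ is a slope semistable torsion free sheaf, or $\mathcal H^{-1}(E)$ is such a sheaf and $\dim\mathcal H^0(E)\leq1$. Conversely, a slope stable torsion free sheaf $G$ is tilt stable for $\beta<\mu(G)$ and $\alpha\gg0$.
\item There is a triangle $\tilde E\to\mathbf R\mathcal Hom(E,\OO_X)[1]\to T[-1]$, where $\tilde E$ is $\nu_{\alpha,-\beta}$-semistable and $T$ is a zero-dimensional sheaf.
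\end{enumerate}
\end{thm}

Let $G$ be reflexive with $G^\vee$ semistable at $(\alpha,-\beta)$. Part (4) for $E=G^\vee$ exhibits $G[1]$ as a subobject of $\tilde E$ with zero-dimensional quotient. So $G[1]$ is semistable at $(\alpha,\beta)$.

\begin{lem}\label{lem:factors}
Let $E$ be strictly semistable along the numerical wall with end points $t_1<t_2$, with stable factors $F_i$.
\begin{enumerate}
\item We have $\sum\sqrt{\D(F_i)}\leq\sqrt{\D(E)}$, with equality only if the $v(F_i)$ are proportional. If $\D(E)>0$, then $\D(F_i)<\D(E)$ for all $i$.
\item If $\ch_0(E)>0$, some factor $F$ has positive rank and $t_2\leq\mu(F)\leq\mu(E)$. If $\ch_0(E)<0$, some factor $F$ has negative rank and $\mu(E)\leq\mu(F)\leq t_1$. In both cases $E$ and $F$ satisfy $u^2=(\mu-t_1)(\mu-t_2)$, and $I(F)$ equals $I(E)$ or lies in its interior.
\end{enumerate}
\end{lem}

\begin{proof}
All factors have slope zero at the top point. So the class of each factor can be written as
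\[
v=\lambda_2\,(1,t_2,t_2^2/2)-\lambda_1\,(1,t_1,t_1^2/2),\qquad \lambda_1+\lambda_2>0.
\]
Since $\D=\lambda_1\lambda_2(t_2-t_1)^2\geq0$, both coefficients are non-negative. Now (1) follows from the Cauchy--Schwarz inequality. For (2), take a factor minimizing $\lambda_1/\lambda_2$, respectively $\lambda_2/\lambda_1$. The last claim holds because the function $u=\sqrt{(\mu-t_1)(\mu-t_2)}$ of $\mu$ has derivative of absolute value greater than $1$.
\end{proof}

Proportional stable factors remain stable of equal slope nearby. Hence, if $E$ is semistable at one point of its region and unstable at another, it is strictly semistable along a wall with non-proportional factors. This cannot happen if $\D(E)=0$.

We call a line bundle $G$ \emph{wall-free} if $G$ and $G^\vee$ are semistable throughout their regions. Then $G[1]$ is semistable for all $\beta>\mu(G)$. The property holds for line bundles proportional to $H$, and it is preserved under twisting by them.

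An object with $\D(E)>0$ is \emph{$\bb$-stable} if it is stable near $(0,\bb(E))$. We write
\[
\xi_\Gamma(E)=\ch_3^{\bb}(E)-\Gamma\cdot\ch_1^{\bb}(E).
\]

\begin{lem}\label{lem:reduction}
Let $\Gamma\cdot H\geq0$.
\begin{enumerate}
\item If $\xi_\Gamma(E)\leq0$ for all $\bb$-stable $E$ with $\ch_0(E)\geq0$ and $\bb(E)\in[0,1)$, then $\Gamma$ is admissible. The same holds with $H$ replaced by a proportional ample divisor.
\item If $\Gamma$ is admissible and $E$ is semistable throughout its region, then $\xi_\Gamma(E)\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemma 2.7]{BMSZ17}, except that we have omitted objects of positive rank with $\D=0$. Such an $E$ is a slope semistable sheaf. By the Bogomolov inequality, $\ch_1^\perp(E)=0$, $H\cdot\Delta(E)=0$, and $E^{\vee\vee}/E$ has dimension zero. Simpson's theorem (\cite[Theorem 2]{Sim92}, see \cite[Section 7.4]{BMT14}) gives $\ch(E^{\vee\vee})=\ch_0(E)e^{\mu(E)H}$, so $\xi_\Gamma(E)\leq0$. For (2), add the inequalities for the stable factors at a point with $\nu_{\alpha,\beta}(E)=0$, and let $\alpha\to0$.
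\end{proof}

\begin{lem}\label{lem:euler}
Let $\D(E)>0$, and let $E$ be semistable at $(\alpha,\bb(E))$ for all small $\alpha$. If $G$ is a wall-free line bundle with $\beta_+(G)-1<\bb(E)<\beta_-(G)$, then $\chi(G,E)\leq0$.
\end{lem}

\begin{proof}
As $\alpha\to0$, the slopes of $G$, $E$, and $G(-H)[1]$ have positive, zero, and negative limit. So $\Hom(G,E)=0$ and $\Ext^2(G,E)=\Hom(E,G(-H)[1])^*=0$. The other even Ext groups vanish since $E$ lies in degrees $-1$ and $0$.
\end{proof}

The next lemma uses the induction on the discriminant from \cite{BMS16}.

\begin{lem}\label{lem:nef}
Let $N$ be a real divisor class with $(N,N)\geq0$, $(N,H)>0$, and $(N,B)\geq0$ for all effective $B$. Then every tilt semistable $E$ of finite slope satisfies $(N,\ch_1^{\bb}(E))\geq0$. If equality holds, $E$ is semistable throughout its region.
\end{lem}

\begin{proof}
The number in question is
\[
\theta(E)=(N^\perp,\ch_1(E))+\frac{(N,H)}d\sqrt{\D(E)}.
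\]
Suppose $E$ is semistable throughout its region, and apply Theorem \ref{thm:basics}(3). If $E$ is torsion, $\ch_1(E)$ is effective. Otherwise $H\cdot\Delta(E)\geq0$, so $|\ch_1^\perp(E)|^2\leq\D(E)/d$, while $|N^\perp|^2\leq(N,H)^2/d$. In both cases $\theta(E)\geq0$.

In the remaining case $E$ has non-proportional stable factors $F_i$ along a wall. Lemma \ref{lem:factors} and induction on $\D$ give $\theta(E)>\sum\theta(F_i)\geq0$.
\end{proof}

\section{A refinement of Li's Bogomolov inequality}\label{sec:Li}

Fix $\omega>0$. For classes of non-zero rank we write $F\preceq E$ if $I(F)$ equals $I(E)$ or lies in its interior, and
\[
\mu(F)+u(F)^2/\omega\leq\mu(E)+u(E)^2/\omega.
\]
This relation is transitive.

\begin{thm}\label{thm:descent}
Let $E$ be a tilt semistable object of positive rank and finite slope. Assume $d\,u(E)^2<\frac32$ and $\omega^2\leq1-4u(E)^2$. Then there is a line bundle $L$ with $L\preceq E$.
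\end{thm}

As in \cite[Proposition 3.2]{Li19} and \cite[Theorem 3.1]{BMSZ17}, we pass to stable factors until $\Ext^2(G,G)$ vanishes. The difference is that in negative rank we only cross large walls. This keeps the slope under control.

\begin{proof}
Call a numerical wall of $F$ \emph{relevant} if $\ch_0(F)>0$, or if $\ch_0(F)<0$ and its diameter is at least $\omega$. Let $\mathcal S$ be the set of $F\preceq E$ that are semistable along some relevant wall. Choose $F\in\mathcal S$ with $(\D(F),|\ch_0(F)|)$ lexicographically minimal.

Any such minimal $F$ is stable along all its relevant walls. Otherwise it is strictly semistable along one of them. Let $F'$ be the factor from Lemma \ref{lem:factors}(2). Then $F'\preceq F$. In positive rank this holds because neither $\mu$ nor $u$ increases. In negative rank it holds because $(\mu-t_1)(\mu-t_2)$ has derivative at most $t_1-t_2\leq-\omega$ for $\mu\leq t_1$. So $F'\in\mathcal S$. If $\D(F)>0$, then $F'$ has smaller discriminant. If $\D(F)=0$, the factors are proportional, so $|\ch_0(F')|<|\ch_0(F)|$. Both contradict minimality.

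By Theorem \ref{thm:basics}(3), $F$ or $\mathcal H^{-1}(F)$ is a slope semistable sheaf of slope $\mu(F)$ with $u\leq u(F)$. Its value of $u^2$ is a weighted average of the values on its slope stable factors, and taking a reflexive hull does not increase $u$. We obtain a slope stable reflexive sheaf $G$ with
\[
\mu(G)=\mu(F),\qquad u(G)\leq u(F),\qquad r:=\ch_0(G)\leq|\ch_0(F)|.
\]
Both $G$ and $G[1]$ belong to $\mathcal S$, so both are minimal.

Put $\alpha_0^2=\frac14-u(G)^2$. The numerical wall of $G[1]$ with top point $(\alpha_0,\mu(G)+\frac12)$ has diameter $2\alpha_0\geq\omega$. Hence $G$ and $G(-H)[1]$ are stable at $(\alpha,\mu(G)-\frac12)$ for $\alpha$ slightly less than $\alpha_0$. Their slopes there are $\alpha_0^2-\alpha^2$ and $\alpha^2-\alpha_0^2$. By Serre duality $\Ext^2(G,G)=0$, and Riemann--Roch gives
\[
1\geq\chi(G,G)=r^2-\tfrac12H\cdot\Delta(G)\geq r^2\left(1-\tfrac12d\,u(G)^2\right)>\tfrac14r^2.
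\]
So $G$ is reflexive of rank one, hence a line bundle.
\end{proof}

\begin{cor}\label{cor:wallfree}
Let $G$ be a line bundle with $d\,u(G)^2<\frac32$ and $\omega^2\leq1-4u(G)^2$. If $G$ is unstable somewhere in its region, there is a line bundle $L\preceq G$ with $u(L)<u(G)$. In particular, $G$ is wall-free if no line bundle $L$ has $I(L)$ in the interior of $I(G)$.
\end{cor}

\begin{proof}
Lemma \ref{lem:factors} gives a factor $F\preceq G$ of positive rank with $\D(F)<\D(G)$, hence $u(F)<u(G)$. Apply Theorem \ref{thm:descent} to $F$. For the last claim use this for both $G$ and $G^\vee$.
\end{proof}

For sharpness we need one more fact, which we prove by Reider's method \cite{Rei88}.

\begin{lem}\label{lem:reider}
Every $L\in\LL$ satisfies $\chi(L-H)\geq0$.
\end{lem}

\begin{proof}
Let $M=H-L$, $\mu=\mu(M)$, and $u=u(M)=u(L)$. Then $\mu>u$ and $(M,M)=d(\mu^2-u^2)>0$. Since $h^3(-M)=h^0(-L)=0$, it suffices to show $H^1(-M)=0$.

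Otherwise there is a non-split extension $0\to\OO_X\to V\to M\to0$. As $H\cdot\Delta(V)=-(M,M)<0$, there is a saturated line bundle $A\subset V$ with $2(A,H)>(M,H)$. It maps non-trivially to $M$, and not isomorphically. So $B=M-A$ is effective and $m:=(B,H)>0$. From $c_2(V)=0$ we get $(A,B)\leq0$.

The class $A-B$ has positive degree, and its square $(M,M)-4(A,B)$ is positive. If $(B,B)\geq0$, the Hodge Index Theorem would give $(A-B,B)>0$, contradicting $(A,B)\leq0$. Hence $n:=-(B,B)\geq2$. Now $(M,B)\leq-n$ means $-(M^\perp,B^\perp)\geq n+\mu m$, so
\[
(n+\mu m)^2\leq|M^\perp|^2|B^\perp|^2=du^2n+u^2m^2.
\]
This is impossible, because $du^2<n$ and $u<\mu$.
\end{proof}

\section{The main theorem}\label{sec:main}

In Picard rank one, $\LL$ is empty and $\Gamma_C=(C-C_X)H^2$, so Theorem \ref{thm:main} follows from \cite{Li19}. From now on the Picard rank is at least two. By the classification \cite{IP99}, $d\leq62$, the index is at most two, and it is one if $d<48$.

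We write $\xi=\xi_{\Gamma_C}$. For $\beta=\bb(E)$, Riemann--Roch reads
\begin{equation}\label{eq:RR}
\xi(E)=\chi(E(-H))-\Bigl(C-\tfrac{\beta(1-\beta)}2\Bigr)H^2\cdot\ch_1^\beta(E)+(1-2\beta)\Bigl(1-\tfrac{d\beta(1-\beta)}{12}\Bigr)\ch_0(E).
\end{equation}
For $L\in\LL$ this says $\xi(L)=\chi(L-H)+(C(L)-C)R$. By Lemmas \ref{lem:reduction}(2) and \ref{lem:reider},
\begin{equation}\label{eq:necessary}
C\geq C(L)\quad\text{if $\Gamma_C$ is admissible and $L\in\LL$ is semistable throughout its region.}
\end{equation}

\subsection{A numerical lemma}
Assume $C\geq\max\{\frac18,\frac1{12}+\frac2d\}$, and put
\[
c=\tfrac{12}d-\tfrac14,\qquad \kappa=C-\tfrac1{12}-\tfrac2d\geq0,\qquad \varepsilon=c+6\kappa=6C-\tfrac34\geq0.
\]
We describe a class of non-zero rank by $x=\frac12-\mu$ and $u$. Set $s=x+u=\frac12-\beta_-$ and
\[
\Phi=s(s^2+c)-(3s^2+\varepsilon)u=cx+x^3-3xu^2-2u^3-6\kappa u.
\]
In positive rank, \eqref{eq:RR} becomes
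\begin{equation}\label{eq:RRPhi}
\xi(E)=\chi(E(-H))+\tfrac d6\ch_0(E)\,\Phi .
\end{equation}
We call $(x,u)$ \emph{bad} if $-\frac12<s\leq\frac12$ and $\Phi>0$. Thus $L\in\LL$ is bad exactly when $C(L)>C$.

Let $s_0=\sqrt{\max\{0,-c\}}$. A bad point has $s(s^2+c)>0$. So either $s>s_0$ (\emph{type I}) or $-s_0<s<0$ (\emph{type II}). Type II only occurs for $d>48$, and for it we will use the condition
\begin{equation}\label{eq:extra}
C\geq\frac18+\frac{d-48}{64d},\qquad\text{that is,}\qquad \varepsilon\geq-\frac{3c}8.
\end{equation}

\begin{lem}\label{lem:numerical}
Let $E$ be a bad class with $u>0$. If it has type II, assume \eqref{eq:extra}. Then $du^2<\frac32$, and there is $\omega>0$ with $\omega^2\leq1-4u^2$ such that every line bundle $L\preceq E$ is bad and belongs to $\LL$.
\end{lem}

\begin{proof}
The inequality $\Phi>0$ means $u<U(s):=s(s^2+c)/(3s^2+\varepsilon)$.

\emph{Step 1: bounds for $u$.} For $s>s_0$ we have $U(s)\leq s$ and
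\[
(3s^2+\varepsilon)^2\,U'(s)=3s^4+18\kappa s^2+c\varepsilon=3s^4-3cs^2+\varepsilon(3s^2+c)>0,
\]
by the first expression if $c\geq0$ and by the second if $c<0$. So in type I we get $x>0$ and
\[
u<U(\tfrac12)=\frac1{dC}\leq\frac{12}{d+24}.
\]
Since $(d+24)^2\geq96d$, this gives $du^2<\frac32$.

In type II put $t=-s<\frac14$ and $\gamma=-\frac c6<\frac1{96}$. Then $\varepsilon\geq\frac94\gamma$ and $\kappa\geq\frac{11}8\gamma$. The inequalities $(t^2-\frac32\gamma)^2\geq0$ and $3t^2+\varepsilon\geq2t\sqrt{3\varepsilon}$ give
\begin{equation}\label{eq:typeII}
tU(s)\leq\gamma,\qquad U(s)^2\leq\tfrac43\gamma\qquad\text{for }-s_0<s<0.
\end{equation}
Hence $du^2<\frac{d-48}{18}<\frac32$ and $u<\frac18$.

In both types $I(E)\subset[0,1)$. If $d\geq10$, then $u<\frac6{17}$, and we take $\omega=\frac7{10}$. If $d\leq8$, we take $\omega=\sqrt{1-4u^2}$.

Let $L\preceq E$ have coordinates $(x',u')$. If $I(L)=I(E)$ there is nothing to prove, so assume $I(L)\subset(0,1)$. Then $u'>0$ unless $H=2L$, and in that case $L$ is not bad. It is therefore enough to show that $L$ is bad.

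With $M=H-L$ we have $(L,L)\geq2$, $(M,M)\geq2$, and $(L,M)>0$. If $d<48$, then $L$ and $M$ are not proportional, so $(L,M)^2>(L,L)(M,M)$. Hence $(L,M)\geq3$ and $d\geq10$. So the case $d\leq8$ is finished.

\emph{Step 2: if $(x,u)$ is bad, $x'\geq x$, $u'\geq0$, and $s'=x'+u'\leq s$, then $(x',u')$ is bad.} Badness means $x>s-U(s)$. The function $s-U(s)$ has derivative $6(\kappa+sU)/(3s^2+\varepsilon)$. This is non-negative on $(s_0,\frac12]$, and by \eqref{eq:typeII} on $(-s_0,0)$ in type II. At the left end point of either interval $U$ vanishes. So $s'\geq x>s-U(s)$ shows that $s'$ lies in the same interval as $s$, and then $x'>s'-U(s')$.

It remains to treat $x'<x$. Consider the path $(x-\tau,\sqrt{u^2-\omega\tau})$ for $0\leq\tau\leq x-x'$. Since $L\preceq E$, it ends at a point $(x',u'')$ with $u''\geq u'$. By Step 2 it suffices to show that this point is bad. In terms of the coordinates of the moving point,
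\[
\frac{\partial\Phi}{\partial\tau}=-c+3s(\omega-x+u)+\frac{3\omega\kappa}u.
\]

\emph{Step 3: the case $d\geq48$.} Here $c\leq0$, so the derivative is positive at points of type I. At points of type II we have $tu<\gamma$, and it equals
\[
6(\gamma-tu)-3t^2+3\omega\left(\frac\kappa u-t\right)\geq3t\left(\frac{3\omega}8-t\right)>0.
\]
Since $\Phi\leq0$ when $s=\pm s_0$, the whole path is bad.

\emph{Step 4: the case $10\leq d<48$.} Here $0<c\leq\frac{19}{2d}$, and $dx'$ is an integer. Suppose first that $x'\leq0$. If $x'=0$, then $du'^2=\frac d4-(L,L)$ is a positive multiple of $\frac12$. If $x'<0$, then $-\omega x'\geq\frac1{2d}$. Either way, $L\preceq E$ gives $u^2\geq\omega x+\frac1{2d}$. Hence $c\leq19(u^2-\omega x)$ and $x<u$. At $E$ we obtain
\[
\Phi\leq17u^2x-19\omega x^2-2u^3\leq\frac{289}{76\omega}u^4-2u^3<0,
\]
a contradiction.

So along the path $x\geq\frac1d\geq\frac{2c}{19}$ and $0<u<\frac6{17}$. We compute
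\[
2u^3\frac{\partial}{\partial\tau}\Bigl(\frac\Phi u\Bigr)=\bigl[\omega(x^3+3xu^2)-6x^2u^2\bigr]+\bigl[4\omega u^3+6u^4-(2cu^2-\omega cx)\bigr].
\]
The first bracket is non-negative, because $x^3+3xu^2\geq2\sqrt3\,x^2u$ and $\sqrt3\,u\leq\omega$. So is the second, because
\[
2cu^2-\omega cx\leq2cu^2-\frac{2\omega c^2}{19}\leq\frac{19u^4}{2\omega}\leq4\omega u^3+6u^4.
\]
Thus $\Phi$ stays positive along the path.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:sufficient}
Let $C\geq\max\{\frac18,C_X\}$. Assume that \eqref{eq:extra} holds, or that $\xi(E)\leq0$ for all $\bb$-stable $E$ of positive rank that are bad of type II. Then $\Gamma_C$ is admissible.
\end{prop}

\begin{proof}
No member of $\LL$ is bad. By Theorem \ref{thm:descent} and Lemma \ref{lem:numerical}, no tilt stable object of finite slope with $\ch_0>0$ and $u>0$ is bad of type I. If \eqref{eq:extra} holds, the same is true for type II.

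We apply Lemma \ref{lem:reduction}(1). If $0<\bb(E)<1$, then $\chi(E(-H))\leq0$ by Lemma \ref{lem:euler}. So $\xi(E)\leq0$ follows from \eqref{eq:RRPhi} in positive rank, and from \eqref{eq:RR} and $C\geq\frac18$ in rank zero.

For $\bb(E)=0$ we adapt \cite[Lemma 4.7]{BMSZ17}. Let $\mathcal P$ be the set of non-zero objects in $\Coh^0(X)$ with $H\cdot\ch_2=0$, all of whose non-zero subobjects satisfy $H^2\cdot\ch_1>0$ and $H\cdot\ch_2\leq0$. It contains the $\bb$-stable objects with $\bb=0$, and on it $\xi=\ch_3-\Gamma_C\cdot\ch_1$ is additive. Suppose $E\in\mathcal P$ has $\xi(E)>0$, with $a=H^2\cdot\ch_1(E)$ minimal.

We claim that each non-zero $A\subset E$ with $H^2\cdot\ch_1(A)<a$ has $H\cdot\ch_2(A)\leq-\frac12$. If not, take a maximal such $A$ with $H\cdot\ch_2(A)=0$, using that $\Coh^0(X)$ is noetherian \cite{BMT14}. Objects of $\Coh^0(X)$ with $H^2\cdot\ch_1=0$ have $H\cdot\ch_2\geq0$, so by maximality $E/A$ has no non-zero subobject of this kind. Thus $A$ and $E/A$ lie in $\mathcal P$. One of them has $\xi>0$, contradicting minimality.

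The ranks of subobjects of $E$ are at least $-\ch_0(\mathcal H^{-1}(E))$. So the claim shows that $E$ is $\nu_{\alpha,0}$-stable for small $\alpha$. If $r=\ch_0(E)$ is positive, then $s=\frac12$ and $E$ is not bad, which says $r\leq Ca$. This bound is trivial for $r\leq0$. We may therefore choose $E$ with $r$ maximal.

The object $\OO_X[1]$ is simple in $\Coh^0(X)$. The kernel of a non-zero map $E\to\OO_X[1]$ would lie in $\mathcal P$, with the same $a$ and $\xi$ and with rank $r+1$. Hence $\Ext^2(\OO_X(H),E)=\Hom(E,\OO_X[1])^*=0$. By stability $\Hom(\OO_X(H),E)=0$. Now \eqref{eq:RR} gives $\xi(E)\leq r-Ca\leq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\Gamma_C$ is admissible and \eqref{eq:extra} holds, then $C\geq C_X$.
\end{prop}

\begin{proof}
The hypotheses imply $C\geq\max\{\frac18,\frac1{12}+\frac2d\}$. If $C<C_X$, choose a bad $L\in\LL$ with $u(L)$ minimal. By Corollary \ref{cor:wallfree} and Lemma \ref{lem:numerical}, $L$ is semistable throughout its region. This contradicts \eqref{eq:necessary}.
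\end{proof}

If $d\leq48$, then $\frac1{12}+\frac2d\geq\frac18$, and \eqref{eq:extra} follows from $\Gamma_C\cdot H\geq0$. So the two propositions prove Theorem \ref{thm:main} for $d\leq48$.

\subsection{Four threefolds of large degree}
Seven threefolds of higher Picard rank have $d>48$; see \cite{IP99} or \cite[Remark 4.5]{BMSZ17}. One is the blow-up $V_7$ of $\P^3$ in a point, which we postpone to Section \ref{sec:blowup}. Four more appear in the following table, each with a line bundle $L\in\LL$.
\[
\begin{array}{l|c|c|c|c|c}
X&d&L&a&R^2&C(L)\\\hline
\P^1\times\P^2&54&\OO(1,2)&33&9&31/243\\
\text{blow-up of $\P^3$ in a line}&54&h&15&9&31/243\\
\P(\OO_{\P^2}\oplus\OO_{\P^2}(2))&62&e+3l&37&5&>0.137\\
\text{blow-up of $V_7$ in a line of the exceptional plane}&50&l&11&21&>0.142
\end{array}
\]
Here $h$ and $l$ are the pull-backs of the hyperplane classes of $\P^3$ and $\P^2$. In the third row $e$ is the negative section and $H=2e+5l$.

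In each case $L$ has the smallest positive value of $R$. In the first three rows, $L$ generates $\Pic(X)/\Z H$. In the last, this group has basis $h,l$, and $R^2(ih+jl)=56i^2-48ij+21j^2$ has minimum $21$. So $L$ is wall-free by Corollary \ref{cor:wallfree}.

In each row $C(L)>\frac18+\frac{d-48}{64d}$. Hence \eqref{eq:extra} holds when $C\geq C_X$, and by \eqref{eq:necessary} it also holds when $\Gamma_C$ is admissible. Theorem \ref{thm:main} follows from Propositions \ref{prop:sufficient} and \ref{prop:necessary}.

\subsection{Two exceptional cases}\label{sub:exceptional}
Let $X_{50}$ be the blow-up of $V_7$ in a fiber of $V_7\to\P^2$. Its Picard group is generated by $h$, $l$, and the fiber class $f$ of its map to $\P^1$. We have
\[
H=2h+l+f,\qquad h^2=hl,\qquad l^2=lf,\qquad f^2=l^3=0,\qquad h^3=1.
\]
The degrees $a$ of $h,l,f$ are $15,12,8$, and $R^2(ih+jl)=(5i-4j)^2+28j^2$.

Let $X_{52}=\P(\OO\oplus\OO(1,1))$ over $\P^1\times\P^1$. Write $f_1,f_2$ for the fiber classes of its maps to $\P^1$, $e$ for the negative section, and $p=e+f_1+f_2$. Then
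\[
H=2p+f_1+f_2,\qquad H\cdot p=3p^2,\qquad p^3=2.
\]
The degrees of $p,f_1,f_2$ are $18,8,8$, and $R^2(ip+jf_1)=12(i-j)^2+52j^2$.

It follows that the pairs $(a,R^2)$ occurring in $\LL$ are
\begin{align*}
X_{50}:&\quad(8,64),\ (12,44),\ (15,25),\ (23,29),\ (27,29),\ (35,25),\ (38,44),\\
X_{52}:&\quad(8,64),\ (16,48),\ (18,12),\ (26,52),\ (34,12),\ (36,48).
\end{align*}
For $C=\frac18$ and $S=\frac d2-a+R$ we have $d^3\Phi=S(S^2-3SR+d^2c)$, where $d^2c$ is $-25$, respectively $-52$. This vanishes for $(8,64)$ and is negative for the other pairs. So $C_X=\frac18$.

No interval $[a-R,a+R]$ from these lists lies in the interior of the interval of $h,l,f$, respectively $p,f_1,f_2$. So these line bundles are wall-free. In particular, $C\geq\frac18$ is necessary by \eqref{eq:necessary}.

For sufficiency it is enough to treat $\Gamma=\Gamma_{1/8}=\frac1{12}\ch_2(T_X)$. By Proposition \ref{prop:sufficient} we need only consider a $\bb$-stable $E$ of rank $r>0$ that is bad of type II. Write $\beta=\bb(E)=\frac12+t$ with $0<t<s_0$.

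On $X_{50}$ we have $s_0=\frac1{10}$. On $X_{52}$ we claim that $52t<8-\sqrt{12}$. Otherwise $u<(-c-t^2)/(3t)$ gives $52u<2.4<\sqrt{12}$. Theorem \ref{thm:descent} would then produce a line bundle with $R^2<12$ and $I(L)\subset(\frac12,1)$, and there is none.

Now choose line bundles $N_1,\dots,N_n$ as follows. They satisfy $\sum N_i=mH$, $\sum N_i^2=H\cdot P$, and $\sum N_i^3=4$.
\[
\begin{array}{c|l|c|c|c|c}
&N_1,\dots,N_n&n&m&P&\Gamma\cdot H\\\hline
X_{50}&h,h,h,h,l,l,l,-l,f,f&10&2&2l&1/12\\
X_{52}&p,p,f_1,f_2&4&1&2p/3&1/6
\end{array}
\]
The bounds on $t$ give $-\beta_-(N_i)<\beta<1-\beta_+(N_i)$, so Lemma \ref{lem:euler} applies to each $G=H-N_i$. Using $\td(X)=e^{H/2}(1-\Gamma)$ and $H\cdot\ch_2^\beta(E)=0$, the sum of these inequalities is
\[
0\geq n\,\xi(E)+\tfrac12\bigl((nt^2+2mt)H+P,\ \ch_1^\beta(E)\bigr)+r\Bigl(\tfrac16\sum_i(tH+N_i)^3-(nt+m)\,\Gamma\cdot H\Bigr).
\]
The middle term is non-negative by Lemma \ref{lem:nef}, as $P$ is nef. The last term is positive, since $\frac16\sum(tH+N_i)^3\geq\frac23+\frac t2H^2\cdot P\geq\frac23+6t$. Hence $\xi(E)\leq0$. This proves Theorem \ref{thm:main} for all $X\neq V_7$.

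\section{Cycles of degree zero}

\begin{ex}\label{ex:zero}
The following Mori--Mukai families consist of blow-ups of $\P^3$ or of a quadric in a curve. We list $d$ and the invariants of the hyperplane class $h$, which generates $\Pic(X)/\Z H$.
\[
\begin{array}{c|ccccccc}
&2.9&2.13&2.17&2.21&2.22&2.23&2.26\\\hline
d&16&20&24&28&30&30&34\\
a&9&12&11&14&12&14&15\\
R^2&17&24&25&28&24&16&21
\end{array}
\]
Since $4R^2\geq\frac{3d}2$, each member of $\LL$ is $\pm h$ modulo $H$. For $\kappa=0$ and $k=dx$ we have
\[
d^3\Phi=\tfrac14kd(48-d)-(k+R)^2(2R-k).
\]
Bad classes have $k>0$, and this expression is negative for $k=|\frac d2-a|$ in every column. So $C_X=\frac1{12}+\frac2d$, and the degree zero cycle $\frac2dH^2-\frac1{12}c_2(X)$ is admissible.

For the blow-up of $\P^3$ in an elliptic quintic (2.17) and of a quadric in a twisted quartic (2.21), $c_2(X)\cdot h$ is $11$ and $12$. This equals $24a/d$, so the cycle vanishes. The original conjecture of \cite{BMT14} therefore holds for these threefolds with the anticanonical polarization.
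\end{ex}

Structure sheaves of contractible divisors were used as counterexamples by Martinez and Schmidt \cite{MS19}. Lemma \ref{lem:nef} lets us follow them down to $\alpha=0$.

\begin{lem}\label{lem:divisor}
Let $D$ be a prime divisor with $D|_D\equiv-\lambda H|_D$ for some $\lambda\geq0$. Then every admissible $\Gamma$ satisfies $\Gamma\cdot D\geq D^3/24$.
\end{lem}

\begin{proof}
The class $N=D+\lambda H$ is nef, and $(N,D)=0$. The sheaf $\OO_D$ is tilt semistable for $\alpha\gg0$ \cite[Section 3]{MS19}. By the equality case of Lemma \ref{lem:nef}, it is semistable everywhere. We have $\bb(\OO_D)=\lambda/2$ and $\ch_3^{\bb}(\OO_D)=D^3/24$, so Lemma \ref{lem:reduction}(2) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
(1) On $X_{52}$ we have $H=2e+3f_1+3f_2$, $e|_e=-H|_e$, and $e^3=2$. Lemma \ref{lem:divisor} gives $\Gamma\cdot e\geq\frac1{12}$ and $\Gamma\cdot f_i\geq0$. So $\Gamma\cdot H\geq\frac16$, and equality determines $\Gamma$. By Section \ref{sub:exceptional}, equality is attained by the admissible cycle $\frac1{12}\ch_2(T_X)$.

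(2) Let $e$ be the exceptional divisor and $D=h-e$ the strict transform of the plane. Then $H=4h-e=4D+3e$, $d=40$, and $e^3=-12$. As $D\cong\P^2$ has normal bundle $\OO(-2)$, we get $\Gamma\cdot D\geq\frac16$.

The line bundle $h$ has $a=13$ and $R=3$, and it generates $\Pic(X)/\Z H$. So it is wall-free by Corollary \ref{cor:wallfree}. It has $\bb=\frac14$, $\ch_1^{\bb}=\frac e4$, and $\ch_3^{\bb}=-\frac1{32}$. Lemma \ref{lem:reduction}(2) gives $\Gamma\cdot e\geq-\frac18$. Therefore $\Gamma\cdot H\geq\frac23-\frac38=\frac7{24}$.
\end{proof}

\section{The blow-up of $\P^3$ in a point}\label{sec:blowup}

Let $X=V_7$ and $l=h-e$. Then $H=2(h+l)$, $d=56$, $h^3=e^3=1$, and $h\cdot e=0$. The members of $\LL$ are $l$, $h$, $h+2l$, and $2h+l$, with $a=12,16,40,44$. They all have $R^2=32$, which is the smallest positive value, and their intervals avoid $\frac12\Z$. So they are wall-free by Corollary \ref{cor:wallfree}.

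In \cite[Section 5]{BMSZ17} objects are tested against all summands of a toric Frobenius push-forward. Not all of those are wall-free here, so we use four of them with different weights.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
In this proof $\beta$ is measured with respect to the primitive polarization $h+l$. The line bundle $l$ has
\[
\bb=\frac{3-\sqrt2}7,\qquad \ch_1^{\bb}=\frac{1+2\sqrt2}7\,(h-\sqrt2\,e),\qquad \ch_3^{\bb}=-\frac{(1+2\sqrt2)^2}{294}.
\]
So the third inequality in the theorem says $\xi_\Gamma(l)\leq0$, and it is necessary by Lemma \ref{lem:reduction}(2). The second is necessary by Lemma \ref{lem:divisor}.

Conversely, let $E$ be $\bb$-stable with $\beta=\bb(E)\in[0,1)$, and put
\[
y=\ch_3^\beta(E),\qquad A=h^2\cdot\ch_1^\beta(E),\qquad B=e^2\cdot\ch_1^\beta(E),\qquad Z=B+\sqrt2A.
\]
The effective cone is spanned by $e$ and $l$. So Lemma \ref{lem:nef} applies to $N=h$ and to $N=h-\sqrt2\,e$, and gives $A\geq0$ and $Z\geq0$.

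Let $k_+=\frac3{98}+\frac{2\sqrt2}{147}$. The three inequalities define a polyhedron with vertices $k(h^2+2e^2)$ for $k\in\{\frac1{48},k_+\}$, and with recession cone spanned by $h^2$ and $\sqrt2h^2+e^2$. By Lemma \ref{lem:reduction}(1), it is enough to prove
\begin{equation}\label{eq:goal}
y\leq k(A+2B)=2kZ-(2\sqrt2-1)kA
\end{equation}
for these two values of $k$.

We have $\td(X)=e^{H/2}\bigl(1-\frac16(h^2+e^2)\bigr)$. For $G=ih+jl$, put $P=1+\beta-i$ and $Q=1+\beta-j$. Since $(h+l)\cdot\ch_2^\beta(E)=0$, Riemann--Roch gives
\begin{align*}
\chi(G,E)={}&y+(P-Q)\,h\cdot\ch_2^\beta(E)+\Bigl(\tfrac{(P+Q)^2}2-\tfrac16\Bigr)A+\Bigl(\tfrac{Q^2}2-\tfrac16\Bigr)B\\
&+\tfrac16\bigl((P+Q)^3-Q^3-P\bigr)\ch_0(E).
\end{align*}
Set $q=\beta(1-\beta)$, and consider two systems of weights:
\[
\begin{array}{c|cccc}
G&h+l&2h+2l&h+2l&2h+l\\\hline
\text{first}&(1-\beta)(12-7\beta)&\beta(5+7\beta)&6+7q&6+7q\\
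\text{second}&(1-\beta)(6-7\beta)&\beta(7\beta-1)&7q&7q
\end{array}
\]
By Lemma \ref{lem:euler}, $\chi(G,E)\leq0$ for these four line bundles. The only exception is $G=2h+2l$ at $\beta=0$, where its weight is zero. In each weighted sum the terms with $\ch_0$ and $\ch_2$ cancel, and we obtain
\begin{align*}
24y+(2-7q)A-B&\leq0&&\text{for }0\leq\beta<1,\\
6y+(5q-1)A+(3q-1)B&\leq0&&\text{for }\tfrac17\leq\beta\leq\tfrac67.
\end{align*}
In terms of $Z$ these read
\begin{align}
y&\leq\frac1{24}Z-\frac{2+\sqrt2-7q}{24}A,\label{eq:first}\\
y&\leq\frac{1-3q}6Z-\frac{\sqrt2-1+(5-3\sqrt2)q}6A.\label{eq:second}
\end{align}
As $q\leq\frac14$, inequality \eqref{eq:first} implies \eqref{eq:goal} for $k=\frac1{48}$.

Let $q_0=\frac{10-\sqrt2}{49}$, the value of $q$ at $\beta=\frac{3-\sqrt2}7$. At $q=q_0$ the coefficient of $-A$ in both inequalities is $\frac{1+2\sqrt2}{42}=(2\sqrt2-1)k_+$, and both coefficients of $Z$ are less than $2k_+$. So \eqref{eq:goal} for $k=k_+$ follows from \eqref{eq:first} when $q\leq q_0$. When $q\geq q_0$ we have $\frac17\leq\beta\leq\frac67$, and it follows from \eqref{eq:second}.
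\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $V_7$]
All members of $\LL$ are wall-free, so $C\geq C_X$ is necessary by \eqref{eq:necessary}. Conversely, let $C\geq C_X\geq\frac5{42}$. Then $\Gamma_C\cdot H\geq0$ and $\Gamma_C\cdot e=4C-\frac13\geq\frac17$. Moreover, $\xi(l)=\chi(l-H)+(C(l)-C)R\leq0$ by Lemma \ref{lem:euler}. Thus $\Gamma_C$ is admissible by Theorem \ref{thm:blowup}.
\end{proof}

\end{document}
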